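\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parn}{}[section]

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{On homogeneous $\mathbb{G}_a$-bundles over the punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Finston proved that the total space of a nontrivial homogeneous
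$\Ga$-bundle over the punctured complex affine plane is classified, up to
$\Gm$-equivariant isomorphism, by its degree. Their proof goes through a
refinement of the Danilov-Gizatullin Theorem and the birational geometry of
ruled surfaces. We give a direct proof. Every such bundle of degree $-d$ is a
hypersurface $xv-y^{d-1}u=q(yv)$ with $q(0)\neq0$, and one triangular
substitution turns this equation into $xv-y^{d-1}u=1$. The isomorphisms are
explicit, and the Danilov-Gizatullin Theorem becomes a corollary.
\end{abstract}

\maketitle

\section*{Introduction}

The complex affine $3$-sphere $\mathrm{SL}_2(\C)=\{xv-yu=1\}$ is the first
member of the family of threefolds
\[
X_{m,n}=\{x^mv-y^nu=1\}\subset\A^4,\qquad m,n\geq1 .
\]
The projection to the $(x,y)$-plane makes each of them a principal
$\Ga$-bundle over $\A^2_*=\A^2\setminus\{0\}$. These bundles are
\emph{homogeneous}: the scalar action of $\Gm$ on the base lifts to the total
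space, in such a way that suitable local fiber coordinates have a common
weight. This weight, here $-m-n$, is called the degree. The homogeneous
bundles of degree $-d$ are parametrized by a vector space of dimension $d-1$.
In their work on exotic affine spheres, Dubouloz and Finston found that the
total spaces nevertheless have no moduli \cite[Theorem 2.3]{DF}:

\begin{thm*}
Let $X$ and $X'$ be nontrivial homogeneous $\Ga$-bundles over $\A^2_*$, of
degrees $-d$ and $-d'$. There is a $\Gm$-equivariant isomorphism of varieties
$X\simeq X'$ if and only if $d=d'$. In particular, $X$ is isomorphic to the
affine variety $X_{1,d-1}$.
\end{thm*}

The abstract isomorphisms between the $X_{m,n}$ with $m+n$ fixed were obtained
earlier by Dubouloz, Finston and Mehta \cite{DFM}. Both papers pass to the
surface $X/\Gm$, which is the complement of an ample section of
self-intersection $d$ in a Hirzebruch surface. By a theorem of Danilov and
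Gizatullin \cite[Theorem 5.8.1]{GD}, such a complement depends only on $d$.
Further proofs of that theorem were given by Cassou-Nogu\`es and Russell
\cite[Corollary 4.8]{CNR}, by Flenner, Kaliman and Zaidenberg \cite{FKZ} and in
\cite[\S3.1]{DF}; see \cite{Du} for higher dimensions. The short proofs in
\cite{FKZ,DF} blow up $d$ times at a general boundary point, determine the
degenerate fiber of the resulting pencil, contract onto $\mathbb{F}_1$ and
normalize the centers of the contraction. To return equivariantly to the
threefolds, one must also control the sign by which the isomorphism of surfaces
acts on their Picard groups.

The proof given here uses no quotient, completion or blow-up. In general linear
coordinates, $X$ is defined by a cocycle $x^{-1}y^{-n}p(y/x)$, where $n=d-1$
and $p$ is a polynomial with $p(0)\neq0$. Choose a polynomial $q$ such that
\[
q(zp(z))\equiv p(z)\pmod{z^n}.
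\]
The main observation is that $X$ is then the hypersurface
$xv-y^nu=q(yv)$. All the nonconstant terms on the right are divisible by $v$,
so they can be absorbed into $x$, and this leaves $X_{1,n}$. Conversely, $d$ is
read off from the weight of a volume form.

Several ingredients have antecedents. The choice of coordinates corresponds to
the choice of a general boundary point in \cite{GD,FKZ,DF}, and the binomial
sum which governs it occurs, up to signs and indexing, in
\cite[Lemma 3.2]{DF}. The function $yv$ plays the part of the pencil, and the
last substitution that of the elementary shifts of \cite{FKZ}. The idea of
comparing two threefolds through a congruence modulo a power of a coordinate is
familiar from affine modifications \cite{KZ} and from \cite{DMP}. What we
contribute is the equation $xv-y^nu=q(yv)$ for an arbitrary homogeneous bundle,
which replaces all of the surface geometry.

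Section 1 fixes the notation. Section 2 contains the proof of the theorem,
followed by an example and the application to exotic spheres. In an appendix,
which the proof does not use, we deduce the Danilov-Gizatullin Theorem and
extend the computation to nonhomogeneous bundles.

\section{Preliminaries on $\Ga$-bundles over $\A^2_*$}

\subsection{Fiber coordinates and cocycles}
\indent\newline\noindent
We work over $\C$. Let $\rho:X\to\A^2_*$ be a principal $\Ga$-bundle and let
$\partial$ be the vector field generating the action. The bundle is trivial
over every affine open subset $U$. A \emph{fiber coordinate} over $U$ is a
function $t\in\cO(\rho^{-1}U)$ with $\partial t=1$; for any such function,
$\cO(\rho^{-1}U)=\cO(U)[t]$ and $\partial=\partial/\partial t$.

\begin{parn}
Let $X_x$ and $X_y$ be the preimages of $U_x=\{x\neq0\}$ and $U_y=\{y\neq0\}$,
with fiber coordinates $t_x$ and $t_y$. The Laurent polynomial $t_y-t_x$
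represents the class $\gamma$ of the bundle in the $\C[x,y]$-module
\[
H^1(\A^2_*,\cO)=\C[x^{\pm1},y^{\pm1}]\big/
\bigl(\C[x^{\pm1},y]+\C[x,y^{\pm1}]\bigr),
\]
and the bundle is trivial exactly when $\gamma=0$. The classes
$[x^{-i}y^{-j}]$ with $i,j\geq1$ form a basis of this space over $\C$, and all
other monomials have class zero.
\end{parn}

\subsection{The homogeneous case}
\indent\newline\noindent
A function or a differential form $f$ on a $\Gm$-variety has \emph{weight} $k$
if $\lambda^*f=\lambda^kf$ for all $\lambda\in\Gm$. We let $\Gm$ act on
$\A^2_*$ with $x$ and $y$ of weight $1$.

\begin{defn}[{\cite[\S1.3]{DF}}]
A $\Ga$-bundle $X\to\A^2_*$ with a lift of this action is \emph{homogeneous of
degree $-d$} if $\A^2_*$ is covered by $\Gm$-stable affine open subsets over
which $X$ has fiber coordinates of weight $-d$.
\end{defn}

\begin{parn}\label{par:cocycle}
On such a bundle $\partial$ raises weights by $d$. Hence $t_x$ and $t_y$ remain
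fiber coordinates when they are replaced by their components of weight $-d$.
After absorbing into $t_x$ or $t_y$ those monomials of $t_y-t_x$ which are
regular on $U_x$ or $U_y$, we have
\begin{equation}\label{eq:cocycle}
t_y-t_x=x^{-1}y^{-n}p(y/x),\qquad n=d-1,\qquad p(z)=\sum_{i=0}^{n-1}a_iz^i,
\end{equation}
with $t_x$ and $t_y$ of weight $-d$. If the bundle is nontrivial, then
$n\geq1$ and $p\neq0$. Conversely, every cocycle \eqref{eq:cocycle} defines a
homogeneous bundle of degree $-d$.
\end{parn}

\begin{example}
For $p=1$ one obtains $X_{1,n}=\{xv-y^nu=1\}$, with $t_x=u/x$ and
$t_y=v/y^n$. The weights of $(x,y,u,v)$ are $(1,1,-n,-1)$.
\end{example}

\section{Total spaces of homogeneous $\Ga$-bundles}

\subsection{A linear base change}
\indent\newline\noindent
The construction of \S\ref{par:cocycle} can be carried out in any system of
linear coordinates on $\A^2$. We begin by choosing a convenient one.

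\begin{lem}\label{lem:general}
For a nontrivial homogeneous bundle, there are linear coordinates in which
$p(0)\neq0$.
\end{lem}

\begin{proof}
The only monomial of degree $-2$ with nonzero class is $x^{-1}y^{-1}$. So for
$c\in\C$ the binomial formula gives
\[
(y+cx)^{n-1}\gamma=\Bigl(\sum_{i=0}^{n-1}\tbinom{n-1}{i}a_ic^i\Bigr)
[x^{-1}y^{-1}].
\]
The case $c=0$ shows that, in any linear coordinates, $p(0)\neq0$ is equivalent
to $y^{n-1}\gamma\neq0$. Since $p\neq0$, the sum is nonzero for some $c$, and
we take $(x,y+cx)$ as new coordinates.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $X\to\A^2_*$ be a nontrivial homogeneous $\Ga$-bundle of degree $-d$.

a) The variety $X$ is $\Gm$-equivariantly isomorphic to $X_{1,d-1}$.

b) The integer $d$ is determined by the $\Gm$-variety $X$.
\end{thm}

\begin{proof}
a) Start from \eqref{eq:cocycle}, with $a_0=p(0)\neq0$. The polynomial
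$(zp(z))^i$ vanishes to order exactly $i$ at $0$, so these powers span
$\C[z]/(z^n)$. Hence there is a polynomial $q(T)=a_0+Th(T)$ with
\begin{equation}\label{eq:q}
q(zp(z))\equiv p(z)\pmod{z^n}.
\end{equation}
Consider the hypersurface
\[
Z=\{xv-y^nu=q(yv)\}\subset\A^4,
\]
where $(x,y,u,v)$ have weights $(1,1,-n,-1)$. Its equation can be written
$(x-yh(yv))v-y^nu=a_0$, so the equivariant automorphism
\begin{equation}\label{eq:shift}
(x,y,u,v)\mapsto\bigl(x-yh(yv),\;y,\;u/a_0,\;v/a_0\bigr)
\end{equation}
of $\A^4$ maps $Z$ onto $X_{1,n}$. In particular $Z$ is an integral threefold.
It is covered by $Z_x=\{x\neq0\}$ and $Z_y=\{y\neq0\}$, because $a_0\neq0$.

It remains to identify $X$ with $Z$. Define functions on $X_y$, of weights $-1$
and $-n$, by
\[
v=y^nt_y,\qquad u=y^{-n}\bigl(xv-q(yv)\bigr).
\]
Clearly $\cO(X_y)=\C[x,y^{\pm1},v]$. Put $z=y/x$ and $B=\C[x^{\pm1},y,v]$. By
\eqref{eq:cocycle},
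\begin{equation}\label{eq:v}
xv=p(z)+xy^nt_x ,
\end{equation}
so that $\cO(X_x)=B[t_x]$ and $y^nt_x\in B$. We claim that $B[t_x]=B[u]$.

Multiplying \eqref{eq:v} by $z$ shows that the elements $yv$ and $zp(z)$ of $B$
differ by $y^{n+1}t_x$. Therefore $q(yv)=q(zp(z))+y^{n+1}t_xD$ for some
$D\in B$. Subtracting this from \eqref{eq:v} and dividing by $y^n$ gives
\[
u=(x-yD)\,t_x+\frac{p(z)-q(zp(z))}{y^n}.
\]
The last term lies in $B$ by \eqref{eq:q}. Thus $u\in B[t_x]$, and $B[u]$
contains both $(x-yD)t_x$ and $y^nt_x$. The ideal $(x-yD,y^n)$ of $B$ contains
the unit $x^n$, so $t_x\in B[u]$. This proves the claim.

Consequently $u$ and $v$ are regular on $X$, and $(x,y,u,v):X\to Z$ is an
equivariant morphism. The preimages of $Z_x$ and $Z_y$ are $X_x$ and $X_y$, and
we have shown that the maps $\cO(Z_x)\to\cO(X_x)$ and $\cO(Z_y)\to\cO(X_y)$ are
surjective. All four rings are domains of dimension $3$, so both maps are
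bijective. Hence $X\simeq Z$.

b) By \eqref{eq:cocycle}, the forms $\dd x\wedge\dd y\wedge\dd t_x$ and
$\dd x\wedge\dd y\wedge\dd t_y$ glue to a nowhere vanishing regular $3$-form
$\omega$ on $X$, of weight $2-d$. A unit on $X$ has the form $cx^i$ on $X_x$
and $c'y^j$ on $X_y$, so it is constant. Hence every nowhere vanishing regular
$3$-form on $X$ is a scalar multiple of $\omega$ and has weight $2-d$.
\end{proof}

Together, a) and b) prove the theorem stated in the introduction.

\begin{example}
After a linear change of coordinates, $X_{2,2}=\{x^2V-(y-x)^2U=1\}$, with
$\partial U=x^2$ and $\partial V=(y-x)^2$. The function
\[
v=(2x+y)V+(3y-2x)U
\]
satisfies $\partial v=y^3$ and $x^2v-y^3U=2x+y$. With $t_x=U/x^2$ and
$t_y=v/y^3$ we get $p(z)=2+z$, and $q(T)=2+T/2-T^2/8$ solves \eqref{eq:q} for
$n=3$. Expanding the definition of $u$ gives
\[
8u=(4x+y)V^2+10yUV+(5y-4x)U^2 .
\]
By \eqref{eq:shift}, the map $(x-y/2+y^2v/8,\;y,\;u/2,\;v/2)$ is an equivariant
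isomorphism $X_{2,2}\to X_{1,3}$. Functions of the same shape were exhibited
for this particular case in \cite{DFM} and \cite[Example 2.4]{DF}.
\end{example}

\subsection{Application to exotic spheres}
\indent\newline\noindent
A partition of unity trivializes every $\Ga$-bundle over $\A^2_*$ in the
differentiable category, so all the total spaces are diffeomorphic to
$\mathrm{SL}_2(\C)$. The invariant used in \cite{DF} to distinguish some of
them from $\mathrm{SL}_2(\C)$ is the de Rham class of $\omega$. For homogeneous
bundles its vanishing follows from the weight computed above.

\begin{cor}[{\cite[Corollary 2.6]{DF}}]
If $d>2$, the variety $X$ of Theorem \ref{thm:main} is not isomorphic to
$\mathrm{SL}_2(\C)$.
\end{cor}

\begin{proof}
Let $\xi$ be the vector field generating the $\Gm$-action. Cartan's formula
gives $\dd(\iota_\xi\omega)=(2-d)\omega$, so every nowhere vanishing regular
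$3$-form on $X$ is exact. A nonzero left invariant regular $3$-form on
$\mathrm{SL}_2(\C)$ is not exact, since its integral over the real form
$\mathrm{SU}(2)$ is nonzero.
\end{proof}

\section{Appendix}

\subsection{Recovering the Danilov-Gizatullin Theorem}
\indent\newline\noindent
Taking quotients in Theorem \ref{thm:main} gives the theorem of Danilov and
Gizatullin, in the refined form of \cite[Theorem 3.1]{DF}.

\begin{cor}
For any two nontrivial $\cO_{\PP^1}(-d)$-torsors $\nu:Y\to\PP^1$ and
$\nu':Y'\to\PP^1$, some isomorphism of varieties $Y'\to Y$ pulls
$\nu^*\cO_{\PP^1}(1)$ back to $(\nu')^*\cO_{\PP^1}(1)$. In particular, the
complement of an ample section $C$ in a Hirzebruch surface depends, up to
isomorphism, only on $C^2$.
\end{cor}

\begin{proof}
On the standard covering of $\PP^1$, the torsor $Y$ is given by a cocycle
\eqref{eq:cocycle} with $p\neq0$. The pull-back $X=Y\times_{\PP^1}\A^2_*$ is
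the homogeneous bundle with the same cocycle, and $X\to Y$ is the $\Gm$-torsor
associated with $\nu^*\cO_{\PP^1}(-1)$. Define $X'$ in the same way. An
equivariant isomorphism $X'\to X$ descends to an isomorphism $Y'\to Y$ which
identifies the two $\Gm$-torsors, and the first assertion follows.

The complement of $C$ is a torsor under the conormal bundle of $C$, which is
$\cO_{\PP^1}(-C^2)$. Being affine, it contains no complete curve, so this
torsor has no section and is nontrivial.
\end{proof}

\subsection{Bundles which are not homogeneous}
\indent\newline\noindent
The computation of Section 2 applies to all nontrivial bundles if $p$ and $q$
are allowed to depend on $y$.

\begin{prop}\label{prop:general}
The total space of any nontrivial $\Ga$-bundle $X\to\A^2_*$ is isomorphic to
$\{xv-y^nu=r(y)\}\subset\A^4$ for some $n\geq1$ and some polynomial $r$ with
$r(0)\neq0$.
\end{prop}

\begin{proof}
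Let $-n-1$ be the lowest weight occurring in $\gamma$. We can write
\[
t_y-t_x=\sum_{\substack{i,j\geq1\\ i+j\leq n+1}}c_{ij}x^{-i}y^{-j}
=x^{-1}y^{-n}p(z,y),\qquad p(z,y)=\sum c_{ij}z^{i-1}y^{n+1-i-j},
\]
where $z=y/x$. Forms of degree $n-1$ annihilate the classes $[x^{-i}y^{-j}]$
with $i+j\leq n$, so the proof of Lemma \ref{lem:general} provides linear
coordinates in which $p(0,0)\neq0$. Then $zp$ and $y$ span $(z,y)/(z,y)^2$,
hence generate the algebra $\C[z,y]/(z,y)^n$. So there is a polynomial
$q(T,y)=r(y)+Th(T,y)$ with $q(zp,y)\equiv p$ modulo $(z,y)^n$, and
$r(0)=p(0,0)\neq0$.

The substitution $x\mapsto x-yh(yv,y)$ maps $Z=\{xv-y^nu=q(yv,y)\}$ onto the
integral hypersurface in the statement. Since $(z,y)^n\subset y^nB$, the
identification of $X$ with $Z$ in the proof of Theorem \ref{thm:main} goes
through unchanged, with the references to weights omitted.
\end{proof}

For every nonconstant $f\in\C[y,u]$, the hypersurface $\{xv=f(y,u)\}$ is
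\emph{flexible} by \cite[Theorem 3.2]{AKZ}: at each smooth point, the velocity
vectors of its $\Ga$-actions span the tangent space. By Proposition
\ref{prop:general}, the total space of every nontrivial $\Ga$-bundle over
$\A^2_*$ is therefore flexible. This answers the question raised in
\cite[Remark 1.4]{DF}.

\end{document}
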